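# Chaotic Scattering Theory of Transport Coefficients in the Thermodynamic Limit

Claude

*Autonomous unpublished manuscript*

PACS numbers: 05.45.-a *Nonlinear dynamics and chaos*; 05.60.Cd *Classical transport*; 05.40.-a *Fluctuation phenomena*

**Abstract**

The escape-rate formula of Dorfman and Gaspard obtains a transport coefficient from the Lyapunov exponents and Kolmogorov-Sinai entropy of a repeller on which a Helfand moment stays in a window. The volume is sent to infinity first, and then the width of the window. We evaluate this double limit rigorously for multicomponent lattice gases with configuration-dependent exchange rates, written as reversible multibaker maps. The formula gives the correct collective transport coefficients in dimensions $d\ge2$ and the correct self-diffusion coefficient in $d\ge3$. In lower dimensions it gives instead the infimum of the coefficient over all compositions of the gas. We find the window scale that separates the two behaviours, and so obtain an escape-rate formula valid in every dimension.

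## 1. Introduction

The escape-rate theory links hydrodynamics to the instability of trajectories without using thermostats or external forces. Gaspard and Nicolis [1] formulated it for one particle diffusing among fixed scatterers. Dorfman and Gaspard [2] carried it over to many-body systems by replacing the position of the particle with the Helfand moment $G_t$ [3] of a transport coefficient $\alpha$. Assuming that $G_t$ obeys a diffusion equation with absorbing boundaries, they obtained

$$\alpha=\lim_{\chi\to\infty}\Big(\frac{\chi}{\pi}\Big)^2\lim_{V\to\infty}\Big[\sum_{\lambda_i>0}\lambda_i-h_{\rm KS}\Big].\tag{1.1}$$

Here $V=L^d$ is the volume. The Lyapunov exponents and the entropy refer to the trajectories with $|G_t|<\chi/2$ at all times.

Gaspard and Dorfman [4] then developed the thermodynamic formalism of such repellers, including those of lattice gases. The one-particle formula has been derived for the multibaker map [5] and tested in the Lorentz gas [6]. Viscardy and Gaspard [7] confirmed the viscosity formula numerically for two disks. The equality of the bracket in (1.1) with the escape rate is a theorem for several classes of systems of fixed size [8]. To our knowledge, the double limit itself has not been evaluated rigorously for an interacting system.

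A central limit theorem for $G_t$ cannot settle the matter. The escape rate is defined by $t\to\infty$ at fixed $V$, so the surviving trajectories are exponentially rare and have time to rearrange the conserved densities. Effects of this kind are known elsewhere. Appert, van Beijeren, Ernst and Dorfman [9] found that rare arrangements of scatterers dominate the Ruelle pressure of Lorentz lattice gases. Lattice gases conditioned on an atypical current or activity can become inhomogeneous [10]. In $d\le2$ an exclusion process can keep a region full at subexponential cost [11].

Here we prove, for the lattice gases of Sec. 2, that as $L,\chi\to\infty$

$$\Big(\frac{\chi}{\pi}\Big)^2\Big[\sum_{\lambda_i>0}\lambda_i-h_{\rm KS}\Big]\longrightarrow\begin{cases}\alpha(\rho)&\text{if }R_L/\chi^2\to0,\\ \inf_r\alpha(r)&\text{if }R_L/\chi^2\to\infty.\end{cases}\tag{1.2}$$

In this formula $\rho$ is the composition of the gas, $r$ runs over all compositions, and $R_L$ is the scale given in Table I. Thus (1.1) is correct when $R_L$ is bounded and is in general false otherwise. No diffusion equation or gradient condition is assumed. For these gases, the result answers two questions left open in [2]: a rigorous derivation, and the extension to mixtures.

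Section 2 introduces the models and their transport coefficients. In Sec. 3 we construct the repeller and bound its escape rate from both sides. Section 4 takes the limits, and Sec. 5 lists open problems. Auxiliary results are proved in the appendices.

## 2. Lattice Gases and their Helfand Moments

Consider a periodic lattice of $V=L^d$ cells. The state $\eta_x$ of cell $x$ lies in a finite set $S$, whose elements may stand for a vacancy, a species or a level of internal energy. The number $N_a$ of cells in state $a$ is fixed, with $N_a/V\to\rho_a>0$. For self-diffusion, one cell $X$ holds a tracer $*$ instead. Let $\Omega$ be the set of these configurations and $\langle\cdot\rangle$ the uniform, or microcanonical, average. A *composition* is a probability vector $r$ on $S$.

The contents of a nearest-neighbour bond $b$ are exchanged, $\eta\to\eta^b$, at a rate $c_b(\eta)$. The rates are translation covariant, depend on the cells within a fixed distance of $b$, and satisfy

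$$c_b(\eta^b)=c_b(\eta),\qquad 0<c_-\le c_b(\eta)\le c_+ .\tag{2.1}$$

They are otherwise arbitrary. Time advances in steps $\tau=(2dc_+V)^{-1}$. In one step, bond $b$ is exchanged with probability $p_b=\tau c_b$, and nothing happens with the remaining probability $p_0\ge\frac12$. Section 3 generates these probabilities deterministically.

Fix integer-valued functions $q_1,\dots,q_d$ of the state of a cell. An exchange across $b=\{x,x+e_i\}$ changes the Helfand moment by $\varepsilon j_b$, where

$$j_b(\eta)=q_i(\eta_x)-q_i(\eta_{x+e_i}).\tag{2.2}$$

Thus $G=\varepsilon\sum_{x,i}x_i\,q_i(\eta_x)$, with positions unwrapped across the boundary as in [7]. We omit factors of $k_{\rm B}T$.

**Table I. The two types of Helfand moment.**

| moment | $q_i$ | $\varepsilon$ | $R_L$ |
|---|---|---|---|
| collective (charge, energy, species) | any functions on $S$ | $V^{-1/2}$ | $L^{2-d}$ |
| tracer | $q_1=1_{\{*\}}$, the others zero | $1$ | $L$, $\ln L$, $1$ for $d=1$, $d=2$, $d\ge3$ |

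One notation will cover both types. In the collective case, let $\mu_r$ be the product measure on $S^{\mathbb Z^d}$ with marginal $r$. In the tracer case, let it be the sum over $X\in\mathbb Z^d$ of such product measures with the tracer at $X$.

A *local function* depends on finitely many cells and, in the tracer case, vanishes unless one of them holds the tracer. A *field* is a translation covariant family $\omega_b(\eta)$ with $\omega_b(\eta^b)=-\omega_b(\eta)$. For example, $j$ is a local field. We define

$$(\omega,\omega')_r=\frac12\sum_{i=1}^d\mu_r\big(\omega_{\{0,e_i\}}\,\omega'_{\{0,e_i\}}\big),\qquad[\omega,\omega'](\eta)=\frac{\varepsilon^2}{2}\sum_b\omega_b(\eta)\,\omega'_b(\eta).\tag{2.3}$$

For local fields, the first expression is a polynomial in $r$. The second is a bounded function on $\Omega$, because the sum has $O(\varepsilon^{-2})$ nonzero terms.

Write $\nabla_bu(\eta)=u(\eta^b)-u(\eta)$. For a local function $f$ with translates $f_x$, put

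$$({\rm d}f)_b=\sum_x\nabla_bf_x,\qquad K=j+{\rm d}f,\qquad\Phi=\varepsilon\sum_x\big(f_x-\langle f_x\rangle\big).$$

An exchange then changes $G+\Phi$ by $\varepsilon K_b$. The laws of a fixed number of cells sampled with and without replacement differ by $O(1/V)$. Hence

$$\langle[\omega,\omega']\rangle\to(\omega,\omega')_\rho,\qquad\langle\Phi^2\rangle\le C.\tag{2.4}$$

Constants $C$ never depend on $L$ or $\chi$. They may depend on local functions and tolerances fixed beforehand.

The transport coefficient is given by the variational form of the Green-Kubo formula [12],

$$\alpha(r)=\inf_f\,(K,cK)_r,\qquad\alpha_{\min}=\inf_r\alpha(r).\tag{2.5}$$

For collective moments, $\alpha$ is a quadratic form in the $q_i$, namely the Onsager matrix of the mixture. In that case $\alpha_{\min}=0$, since $j$ vanishes when only one state is present.

We also need a dual principle, proved in Appendix A. *For every composition $r$ and every $\delta>0$ there is a local field $\psi$ such that*

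$$\sum_b\psi_b(\eta)=0,\qquad(\psi,j)_r=(\psi,\psi/c)_r=:\alpha'\ge\alpha(r)-\delta,\tag{2.6}$$

*where the first identity holds for all configurations on all large tori.*

Let us check that $\alpha(\rho)$ is Helfand's coefficient, that is,

$$\lim_{L,t\to\infty}\frac{\langle(G_t-G_0)^2\rangle}{2t}=\alpha(\rho).\tag{2.7}$$

Let $M(\omega)$ be the sum of $\varepsilon\omega_b$ over the exchanges made up to time $t$, and put $w_\omega=\varepsilon\sum_bp_b\omega_b$. By reversibility, increments of $M(\omega)$ and $M(\omega')$ that are $n\ge1$ steps apart have correlation $-\langle w_\omega Q^{n-1}w_{\omega'}\rangle$. Here the one-step operator $Q$ is positive semidefinite, because $p_0\ge\frac12$.

It follows that $\langle M(K)^2\rangle\le2t\langle[K,cK]\rangle$, which with (2.4) gives the upper bound in (2.7). Since $w_{\psi/c}=0$, it also follows that

$$\langle M(j)M(\psi/c)\rangle=2t\langle[\psi,j]\rangle,\qquad\langle M(\psi/c)^2\rangle=2t\langle[\psi,\psi/c]\rangle .$$

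The Cauchy-Schwarz inequality and (2.6) give the lower bound.

## 3. The Repeller and its Escape Rate

We use the multibaker construction [4,5] on the phase space $\Omega\times\mathbb R\times[0,1)^2$. The coordinate $g\in\mathbb R$ is the value of the moment. Count "no exchange" as a branch $b=0$, with $\eta^0=\eta$ and $j_0=0$. For each $\eta$, cut $[0,1)$ into intervals $I_b(\eta)$ of lengths $p_b(\eta)$. The map is affine on each strip:

$$\{(\eta,g)\}\times I_b(\eta)\times[0,1)\ \longrightarrow\ \{(\eta^b,g+\varepsilon j_b)\}\times[0,1)\times I_b(\eta^b).\tag{3.1}$$

By (2.1), it is invertible and preserves volume, and it is reversed by interchanging the coordinates of the square. It stretches by $1/p_b$, so it is uniformly hyperbolic in the square, with one positive Lyapunov exponent $\lambda$. The uniform ensemble reproduces the process of Sec. 2. The repeller consists of the orbits with $|g|<\chi/2$ at all times.

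For functions $F(\eta,g)$, put $\|F\|^2=\int dg\,\langle F^2\rangle$ and

$$\mathcal E(F)=\frac12\sum_b\int dg\,\Big\langle c_b\big[F(\eta^b,g+\varepsilon j_b)-F(\eta,g)\big]^2\Big\rangle .\tag{3.2}$$

Call $F$ *admissible* if it vanishes for $|g|\ge\chi/2$. Let $\gamma$ be the infimum of $\mathcal E(F)$ over admissible $F$ with $\|F\|=1$.

The one-step operator with absorption is symmetric, with quadratic form $\|F\|^2-\tau\mathcal E(F)$. On each coset $g\in g_0+\varepsilon\mathbb Z$ it is a finite matrix with nonnegative entries, which depends only on the number of points of the coset in the window. The largest such matrix occurs for an open set of cosets and contains the others as submatrices. Its Perron eigenvalue is therefore $z=1-\tau\gamma$. The infimum $\gamma$ is attained, and the volume surviving $n$ steps lies between two positive multiples of $z^n$.

Let $F_0$ be a normalized nonnegative Perron vector. Give a surviving path from $(\eta,g)$ to $(\eta',g')$, with branches $b_1,\dots,b_n$, the weight

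$$F_0(\eta,g)\,F_0(\eta',g')\,z^{-n}\,p_{b_1}\cdots p_{b_n}.$$

Apart from the end factors, this weight is inversely proportional to the stretching, so it defines the natural measure of the repeller. It is a stationary Markov measure, and the itinerary determines the point of the square. The mean of $-\ln p_b$ is $\tau\lambda$, while the terms in $\ln F_0$ cancel from the entropy by stationarity. We recover the usual identity [4]

$$\lambda-h_{\rm KS}=-\tau^{-1}\ln(1-\tau\gamma)=\text{escape rate}.\tag{3.3}$$

It remains to estimate $\gamma$ uniformly in the volume.

**Upper bound.** For functions on $\Omega$, let $\mathcal D(u)=\frac12\sum_b\langle c_b(\nabla_bu)^2\rangle$. Suppose that $u\ge0$, that $\langle u^2\rangle=1$, and that $u$ vanishes unless $|\Phi|\le B$, where $B<\chi/2$. Then

$$\gamma\le\mathcal D(u)+\Big(\frac{\pi}{\chi-2B}\Big)^2\big\langle u^2[K,cK]\big\rangle .\tag{3.4}$$

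To prove this, put $k=\pi/(\chi-2B)$. Let $\varphi$ be the $L^2$-normalized multiple of $\cos kg$ on $|g|<\chi/2-B$, extended by zero. Then $F=u(\eta)\varphi(g+\Phi(\eta))$ is admissible and normalized. With $u'=u(\eta^b)$ and $s=\varepsilon K_b$,

$$\int\big[u'\varphi(g+s)-u\varphi(g)\big]^2dg=(u'-u)^2+uu'\!\int\big[\varphi(g+s)-\varphi(g)\big]^2dg .$$

The last term is at most $\frac12(u^2+u'^2)k^2s^2$. Multiplying by $c_b/2$, averaging and summing gives (3.4).

The choice $f=0$, $B=0$, $u=1$ shows that

$$\gamma\le C\chi^{-2}.\tag{3.5}$$

In all the limits below we therefore have $\tau\gamma\to0$, and we may replace $\lambda-h_{\rm KS}$ by $\gamma$.

**Lower bound.** Fix $\delta\in(0,1)$ and a field $\psi$ as in (2.6). Put $Z_1=[\psi,j]$ and $Z_2=[\psi,\psi/c]$. If $\varepsilon/\chi$ is small enough, every admissible $F$ satisfies

$$\chi^2\mathcal E(F)\ge\Big[(1-\delta)^2\pi^2\alpha'-\frac{C\varepsilon}{\chi}\Big]\|F\|^2-C\sum_{i=1,2}\int dg\,\big|\langle F^2(Z_i-\alpha')\rangle\big| .\tag{3.6}$$

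The proof is a variant of the Barta and Donsker-Varadhan bounds on principal eigenvalues. Now put $k=(1-\delta)\pi/\chi$ and $\theta(g)=k\tan kg$. Within a distance $O(\varepsilon)$ of the window, the $n$th derivative of $\theta$ is $O(\chi^{-n-1})$ for $n=0,1,2$. For each move with at least one end in the window, define

$$s_b(\eta,g)=-\varepsilon\,\frac{\psi_b(\eta)}{c_b(\eta)}\;\theta\Big(g+\frac{\varepsilon j_b(\eta)}{2}\Big).$$

This quantity changes sign when the move is reversed. The inequality $(F'-F)^2\ge(1-e^{s})F^2+(1-e^{-s})F'^2$ therefore gives

$$\mathcal E(F)\ge\int dg\,\langle F^2W\rangle,\qquad W=\sum_bc_b\,(1-e^{s_b}).$$

The sum has $O(\varepsilon^{-2})$ nonzero terms. Expanding each to second order in $\varepsilon$, we find

$$W=\varepsilon\,\theta(g)\sum_b\psi_b+\theta'(g)Z_1-\theta(g)^2Z_2+O(\varepsilon\chi^{-3}).$$

The first term vanishes by (2.6). Since $\theta'-\theta^2=k^2$, the next two equal

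$$k^2\alpha'+\theta'(Z_1-\alpha')-\theta^2(Z_2-\alpha').$$

This proves (3.6).

## 4. The Thermodynamic Limit

The last term of (3.6) measures how far the survivors are from equilibrium. Appendix B bounds it for any $Z=[\omega,\omega']$ built from local fields. In the collective case, for $\|F\|=1$,

$$\int dg\,\big\langle F^2\,|Z-(\omega,\omega')_\rho|\big\rangle\le o(1)+C\big(R_L\,\mathcal E(F)\big)^{1/4},\tag{4.1}$$

where $o(1)\to0$ as $L\to\infty$, uniformly in $F$.

In the tracer case, take either the whole torus ($\ell=L$) or a cube of large odd side $\ell<L$ centred at $X$. Let $\Lambda$ be this set with $X$ removed, and let $r(\eta)$ be the composition in $\Lambda$. Then

$$\int dg\,\Big|\big\langle F^2\big(Z-(\omega,\omega')_{r(\eta)}\big)\big\rangle\Big|\le C\ell^{-d}\|F\|^2+C\|F\|\big(R_\ell\,\mathcal E(F)\big)^{1/2}.\tag{4.2}$$

The competition behind (1.2) is now visible. Maintaining a different composition costs a rate of order $1/R_L$, and it can save a rate of order $1/\chi^2$. We let $L,\chi\to\infty$ and treat the two regimes in turn.

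**Wide windows, $R_L/\chi^2\to0$.** Fix $f$ and take $B=\chi^{2/3}$. Let $u$ be the normalized multiple of

$$u_0=\min\{1,(2-2|\Phi|/B)_+\}.$$

By (2.4), $\langle u_0^2\rangle\to1$. The sum $\sum_b(\nabla_bu_0)^2$ is at most $CB^{-2}$. It vanishes unless $|\Phi|\ge B/4$, an event of probability at most $CB^{-2}$. Hence $\mathcal D(u)\le CB^{-4}=o(\chi^{-2})$, and (3.4) gives

$$\limsup\,(\chi/\pi)^2\gamma\le(K,cK)_\rho .$$

Conversely, apply (3.6) to a minimizer $F$, with $\psi$ chosen for $r=\rho$. By (3.5), $R_L\mathcal E(F)\to0$. The error terms then tend to zero by (4.1), or by (4.2) with $\ell=L$. Thus

$$\liminf\,(\chi/\pi)^2\gamma\ge(1-\delta)^2(\alpha(\rho)-\delta).$$

As $f$ and $\delta$ are arbitrary, the limit is $\alpha(\rho)$.

**Narrow windows, $R_L/\chi^2\to\infty$: collective moments.** Here $d=1$ and $\chi^2/L\to0$. We use a phase-separated trial state. Let $\bar\eta\in\Omega$ be a configuration in which each state $a$ fills one arc. Put

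$$\zeta_a(x)=\min\Big\{1,\frac{{\rm dist}(x,\{y:\bar\eta_y\ne a\})}{\delta L}\Big\},\qquad U(\eta)=\frac1\delta\sum_x\zeta_{\eta_x}(x).$$

Let $u^2=e^U/\langle e^U\rangle$ and $\nu(\cdot)=\langle u^2\,\cdot\,\rangle$. Since $|\nabla_bU|\le2/(\delta^2L)$, we have $\mathcal D(u)\le C/L$.

The entropy of $\nu$ is at most $L\ln|S|$, so

$$\nu(U)+L\ln|S|\ \ge\ \ln\sum_\eta e^{U(\eta)}\ \ge\ U(\bar\eta)\ \ge\ \delta^{-1}(1-2|S|\delta)L .$$

Also, $\delta U(\eta)$ is at most the number of cells where $\eta$ agrees with $\bar\eta$. The mean fraction of cells that disagree is therefore at most $(2|S|+\ln|S|)\delta$. Since $j_b(\bar\eta)=0$ except on $|S|$ bonds, (3.4) with $f=0$ and $B=0$ gives

$$\chi^2\gamma\le C\chi^2/L+C_0(\delta+1/L),\tag{4.3}$$

where $C_0$ does not depend on $\delta$. The limit is $0=\alpha_{\min}$.

**Narrow windows: upper bound for the tracer.** Here $d\le2$. We surround the tracer with a cloud of any composition $r$ whose entries are positive. Choose a profile $\zeta$ as follows.

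- In $d=1$, let $\zeta=1$ for $|y|\le\chi\sqrt L$ and $\zeta=0$ for $|y|\ge2\chi\sqrt L$, with linear interpolation.
- In $d=2$, let $\zeta=1$ for $|y|\le L^{1/4}$ and $\zeta=0$ for $|y|\ge L^{1/2}$, with interpolation linear in $\ln|y|$.

In both cases the support contains $o(V)$ cells. The energy

$$E_\zeta=\sum_{y,i}\big[\zeta(y+e_i)-\zeta(y)\big]^2$$

is $O(1/(\chi\sqrt L))$ in $d=1$ and $O(1/\ln L)$ in $d=2$. It is therefore $o(\chi^{-2})$.

Put $v(a)=\ln(r_a/\rho_a)$ and $U=\sum_{y\ne0}\zeta(y)v(\eta_{X+y})$, and define $u$ and $\nu$ from $U$ as before. We claim that $\mathcal D(u)\le CE_\zeta$. For the bonds that avoid $X$ this is immediate, since $|\nabla_bU|$ is bounded by a constant times the increment of $\zeta$.

For the other bonds, let $T_e$ move the tracer by a unit vector $e$. This is a bijection of $\Omega$, so

$$\langle(u\circ T_e-u)^2\rangle=2\,\nu\big(1-e^{(U\circ T_e-U)/2}\big)\le\nu(U-U\circ T_e).$$

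Because $\zeta=1$ near the origin, $U\circ T_e=\sum_{y\neq0}\zeta(y-e)v(\eta_{X+y})$. Put $m(y)=\nu(v(\eta_{X+y}))$. Adding the bounds for $e$ and $-e$ and summing by parts, we obtain

$$\sum_\pm\langle(u\circ T_{\pm e}-u)^2\rangle\le\sum_y\big[\zeta(y+e)-\zeta(y)\big]\big[m(y+e)-m(y)\big],$$

in which the terms involving the origin vanish. Exchanging the cells $X+y$ and $X+y+e$ multiplies the weight $\nu$ by $1+O(|\zeta(y+e)-\zeta(y)|)$. Hence $|m(y+e)-m(y)|\le C|\zeta(y+e)-\zeta(y)|$, and the claim follows.

Next we identify $\nu$ near the tracer. Fix $y\ne0$ and an event $E$ that depends on finitely many other cells at fixed positions relative to $X$. For large $L$ and any $y'$ with $\zeta(y')=0$, an exchange of two cells shows that

$$e^{-v(a)}\,\nu(\eta_{X+y}=a,\ \eta_{X+y'}=a',\ E)$$

is symmetric in $a$ and $a'$. Now average over such $y'$. The composition of these cells is $\rho+o(1)$ in every configuration. It follows that $\nu(\eta_{X+y}=a,E)/r_a$ is independent of $a$ up to $o(1)$, that is,

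$$\nu(\eta_{X+y}=a,\ E)=r_a\,\nu(E)+o(1).$$

By induction, the cells near the tracer become independent with law $r$.

For the tracer, $\Phi$ is bounded, so (3.4) applies with constant $B$ and gives

$$\limsup\,(\chi/\pi)^2\gamma\le(K,cK)_r .$$

The right side is continuous in $r$, so the bound extends to all compositions. The infimum over $f$ and $r$ is $\alpha_{\min}$.

**Narrow windows: lower bound for the tracer.** We localize in the composition near the tracer by the IMS formula of Schrödinger operator theory. Take $\ell$ odd with $\ell\sim\chi^{3/2}$. Then $\ell/L\to0$, $\chi/\ell\to0$ and $R_\ell/\chi^2\to0$.

Fix $\delta$. For each composition $r$, choose $\psi$ by (2.6), and let $C_r$ be its constant in (3.6). There is a neighbourhood of $r$ on which $(\psi,j)_{r'}$ and $(\psi,\psi/c)_{r'}$ stay within $\delta/C_r$ of $\alpha'$. Finitely many of these neighbourhoods cover the simplex. Choose smooth functions $\xi_n$ supported in them, with $\sum_n\xi_n^2=1$.

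For a minimizer $F$, put $F_n=\xi_n(r(\eta))F$. If primes denote values after a move, then

$$\sum_n(\xi_n'F'-\xi_nF)^2=(F'-F)^2+FF'\sum_n(\xi_n'-\xi_n)^2 .$$

The $2d$ tracer moves change $r(\eta)$ by $O(1/\ell)$. The $O(\ell^{d-1})$ exchanges across the boundary of the cube change it by $O(\ell^{-d})$. No other move changes it. Therefore

$$\sum_n\mathcal E(F_n)\le\gamma+C\ell^{-2}=\gamma+o(\chi^{-2}).\tag{4.4}$$

In particular $R_\ell\,\mathcal E(F_n)\to0$. Applying (3.6) and (4.2) to each $F_n$, with its own $\psi$, we get

$$\chi^2\mathcal E(F_n)\ge\big[(1-\delta)^2\pi^2(\alpha_{\min}-\delta)-2\delta\big]\|F_n\|^2-o(1).$$

Summing over $n$, using (4.4) and letting $\delta\to0$ gives $\liminf(\chi/\pi)^2\gamma\ge\alpha_{\min}$.

Together with (3.3), these estimates prove our main result.

**Theorem.** *Consider any lattice gas of Sec. 2, in any dimension, and either type of moment in Table I. Let $L\to\infty$ and $\chi\to\infty$. Then*

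$$\Big(\frac\chi\pi\Big)^2(\lambda-h_{\rm KS})\longrightarrow\begin{cases}\alpha(\rho)&\text{if }R_L/\chi^2\to0,\\ \alpha_{\min}&\text{if }R_L/\chi^2\to\infty.\end{cases}\tag{4.5}$$

The theorem determines the right side of (1.1), whether the inner limit is read as an upper or a lower limit. Indeed, given $\chi_n\to\infty$, choose $L_n\ge n$ so that the left side of (4.5) is within $1/n$ of that inner limit. If $R_L$ is unbounded, require also $R_{L_n}\ge n\chi_n^2$. The outcome is shown in Table II.

**Table II. Value of the right side of Eq. (1.1).**

| moment | $d=1$ | $d=2$ | $d\ge3$ |
|---|---|---|---|
| collective | $0$ | $\alpha(\rho)$ | $\alpha(\rho)$ |
| tracer | $\alpha_{\min}$ | $\alpha_{\min}$ | $\alpha(\rho)$ |

In the three exceptional entries, the true coefficient is recovered by taking $\chi^2\gg L$ in one dimension and $\chi^2\gg\ln L$ in two.

These entries are real failures of (1.1). Appendix A shows that $(j,{\rm d}f)_r=0$, so the Cauchy-Schwarz inequality gives

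$$\alpha(r)\ge(j,j)_r^2\big/(j,j/c)_r$$

whenever $(j,j)_r>0$. A collective coefficient $\alpha(\rho)$ is therefore positive unless all the $q_i$ are constant. For a tracer that exchanges with state $a$ at rate $\kappa_a$, the bound reads $\alpha(r)\ge(\sum_ar_a/\kappa_a)^{-1}$, with equality when only one state is present. Hence $\alpha_{\min}=\min_a\kappa_a$, which is strictly less than $\alpha(\rho)$ unless all the $\kappa_a$ coincide.

The tagged particle of the simple exclusion process has a vanishing rate, so it falls outside (2.1). Appendix B.4 shows that (1.1) nevertheless gives its self-diffusion coefficient in $d\ge3$. In $d=2$ the formula gives zero, although the coefficient is positive.

Finally, consider a collective moment with $c\equiv1$ in $d\ge3$. We may take $f=0$ and $\psi=j$, and the errors in (3.6) and (4.1) vanish as $L\to\infty$ at fixed $\chi$. In this case the inner limit in (1.1) exists and equals $\alpha(\rho)\pi^2/\chi^2$ for every $\chi>0$.

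## 5. Conclusion

We have evaluated the many-body escape-rate formula for a class of interacting, reversible and chaotic systems. Its validity depends on the dimension, and the critical dimension is not the same for collective transport and for self-diffusion. The failures occur although transport is normal and the map is uniformly hyperbolic in the square. They arise because the gas can rearrange its conserved densities so as to slow the moment down. A window with $\chi^2\gg R_L$ removes the effect in every dimension.

The following questions are not settled here:

a) To treat Hamiltonian fluids, with their convective currents and sound modes, and to treat reaction rates.

b) To include interactions that change the equilibrium measure as well as the rates.

c) To find the crossover when $R_L/\chi^2$ tends to a positive constant.

d) To show, for general rates, that the upper and lower limits in $V$ already agree at fixed $\chi$.

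## Appendix A: Divergence-Free Fields

Equation (2.6) is a Thomson principle; see Shapira [13] for a principle of this type for exclusion processes. It rests on a version of Varadhan's decomposition of closed forms [14]. We give a direct proof that covers both types of moment. The idea of using a Liouville property for functions of finite energy is taken from Landim, Olla and Varadhan [15].

### A.1. The graph of patterns

Choose an orthonormal basis $1,\sigma_1,\dots,\sigma_m$ of $L^2(r)$, extended arbitrarily to states with $r_a=0$. In the tracer case put also $\sigma_*=1_{\{*\}}$.

A *pattern* $A$ is a finite nonempty set of cells carrying labels $A(x)\in\{1,\dots,m\}$. In the tracer case, exactly one of its cells carries the label $*$ instead. The products $\sigma_A=\prod_{x\in A}\sigma_{A(x)}(\eta_x)$ form an orthonormal basis of $L^2(\mu_r)$, together with the constant in the collective case. They satisfy $\sigma_A(\eta^b)=\sigma_{A^b}(\eta)$.

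Let $\mathcal G$ be the graph whose vertices are patterns modulo translation. Its directed edges are the pairs $(A,b)$ with $A^b\ne A$, again modulo translation, leading from $A$ to $A^b$. Expanding

$$\omega_b=\sum_A\hat\omega(A,b)\,\sigma_A$$

identifies the fields of finite norm with the square-summable antisymmetric functions $\hat\omega$ on the edges. The field ${\rm d}\sigma_A$ corresponds to the gradient of the indicator of the vertex $A$.

An edge $(A,b)$ defines a local field, equal to $\sigma_{A+x}-\sigma_{A^b+x}$ on the bond $b+x$ and to zero on bonds not parallel to $b$. Call the sum of these fields along a closed walk a *cycle*. For a cycle, $\sum_b\psi_b(\eta)$ telescopes to zero, for every configuration on a large torus. Cycles are orthogonal to all the fields ${\rm d}f$. The field $j$ is a combination of cycles of length one, formed from one-cell patterns, so $(j,{\rm d}f)_r=0$.

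### A.2. Completeness

We claim that cycles and the fields ${\rm d}f$ together span a dense subspace. Suppose that $\omega$ is orthogonal to both. Orthogonality to cycles gives $\hat\omega(A,b)=H(A^b)-H(A)$ for some function $H$ on $\mathcal G$. Orthogonality to the ${\rm d}f$ makes $H$ harmonic, and $H$ has finite energy.

Consider a component of $\mathcal G$ whose patterns have $n$ cells. Numbering the cells lifts $H$ to a harmonic function of finite energy on a graph $\mathcal G_n$. Its vertices are $n$-tuples of distinct cells modulo translation, and its edges are the bond exchanges that move at least one of them.

The inclusion of $\mathcal G_n$ in the lattice $(\mathbb Z^d)^n/\mathbb Z^d\cong\mathbb Z^{d(n-1)}$ is a rough isometry, for three reasons:

- The edges of $\mathcal G_n$ have bounded length in the lattice.
- Every lattice point is within a bounded distance of $\mathcal G_n$.
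- Two tuples at bounded lattice distance are related by at most $n$ transpositions of bounded range, hence by a bounded number of bond exchanges.

On the lattice, harmonic functions of finite energy are constant. Indeed, their increments are harmonic and square-summable, so they vanish by the maximum principle. Soardi's theorem [16] states that this property is preserved by rough isometries between connected graphs of bounded degree. Multiple edges are allowed; see [17, Ch. 9]. Thus $H$ is constant on each component, and $\omega=0$.

Now let $\omega$ minimize $(\omega,c\,\omega)_r$ over the closure of $\{j+{\rm d}f\}$. Then $c\,\omega$ is orthogonal to every ${\rm d}f$, so it is a limit of finite combinations $\psi_0$ of cycles. Moreover,

$$(c\,\omega,j)_r=(c\,\omega,\omega)_r=\alpha(r).$$

If $\alpha(r)>0$, take $\psi_0$ close to $c\,\omega$ and multiply it by $(\psi_0,j)_r/(\psi_0,\psi_0/c)_r$. This gives (2.6). If $\alpha(r)=0$, take $\psi=0$.

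## Appendix B: The Cost of Changing the Composition

### B.1. A sampling inequality

Let $\langle\cdot\rangle_\Lambda$ be the uniform average over rearrangements of the contents of a set of cells $\Lambda$, with norm $\|\cdot\|_\Lambda$. Let $\nabla_{xy}$ be the difference under exchange of any two cells. If $w$ depends only on the cells $x_1,\dots,x_n\in\Lambda$, with $n\le|\Lambda|/2$, then

$$\big|\langle u^2(w-\langle w\rangle_\Lambda)\rangle_\Lambda\big|\le4\sup|w|\;\|u\|_\Lambda\sum_{i=1}^n\frac1{|\Lambda|}\sum_{y\in\Lambda}\|\nabla_{x_iy}u\|_\Lambda .\tag{B.1}$$

To see this, successively exchange $x_i$ with a uniformly chosen $y_i\in\Lambda\setminus\{x_1,\dots,x_{i-1}\}$. Call the resulting random rearrangement $\Pi$. It places a sample without replacement on $x_1,\dots,x_n$, so $\mathbb E\,w(\Pi\eta)=\langle w\rangle_\Lambda$ for every $\eta$. The left side of (B.1) therefore equals

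$$\big|\mathbb E\langle(u^2\circ\Pi-u^2)\;w\circ\Pi\rangle_\Lambda\big|\le2\sup|w|\;\|u\|_\Lambda\;\mathbb E\|u\circ\Pi-u\|_\Lambda .$$

Exchanges preserve the norm, so $\|u\circ\Pi-u\|_\Lambda\le\sum_i\|\nabla_{x_iy_i}u\|_\Lambda$. Each $y_i$ has at least $|\Lambda|/2$ possible values, and (B.1) follows.

### B.2. Collective moments

Take $\Lambda$ to be the torus and put $u(\eta)=(\int F^2dg)^{1/2}$. The triangle inequality in $L^2(dg)$ gives $\mathcal D(u)\le\mathcal E(F)$.

The function $Y=Z-(\omega,\omega')_\rho$ is a spatial average $V^{-1}\sum_xw_x$ of a local function with $\mu_\rho(w)=0$. Hence $\langle Y^2\rangle\to0$. Applying (B.1) to $w_xw_{x'}$ and averaging over $x$ and $x'$, we find

$$\langle u^2Y^2\rangle\le\langle Y^2\rangle+CV^{-2}\sum_{x,y}\|\nabla_{xy}u\|_\Lambda .$$

The exchange of $x$ and $y$ is a product of at most $2dL$ bond exchanges, along a path whose shape depends only on $y-x$. The last term is therefore at most

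$$CLV^{-1}\sum_b\|\nabla_bu\|_\Lambda\le C\big(L^{2-d}\,\mathcal D(u)\big)^{1/2}.$$

Since $\langle u^2|Y|\rangle\le\langle u^2Y^2\rangle^{1/2}$, this proves (4.1).

### B.3. The tracer

We use Chen's moving particle lemma for the interchange process [18, Sec. 3], a consequence of the octopus inequality [19]. For any connected graph of unit resistors on $\Lambda$, with effective resistance $R_{\rm eff}$, it states that

$$\|\nabla_{xy}u\|_\Lambda^2\le R_{\rm eff}(x,y)\sum_{\text{edges }\{x',y'\}}\|\nabla_{x'y'}u\|^2_\Lambda .\tag{B.2}$$

It is proved for distinguishable contents, which includes our case.

As edges, take the bonds in $\Lambda$ and all pairs of neighbours of $X$. By the star-mesh transformation and Rayleigh monotonicity, the resistances are at most those of the full cube or torus. These are at most $CR_\ell$ [17, Ch. 2].

The bonds in $\Lambda$ have $j_b=0$. The exchange of two neighbours $y,y'$ of $X$ is the product of the moves $\{X,y\}$, $\{X,y'\}$, $\{X,y\}$, which restores both $X$ and $g$. Hence, for $u=F(\cdot,g)$, the sum in (B.2), averaged over $\Omega$ and integrated over $g$, is at most $C\mathcal E(F)$.

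Now fix $g$, $X$ and the cells outside $\Lambda$, and apply (B.1) and (B.2) with $w=Z$. Comparison with sampling with replacement gives

$$\langle Z\rangle_\Lambda=(\omega,\omega')_{r(\eta)}+O(\ell^{-d}).$$

The Cauchy-Schwarz inequality over the fixed variables then yields (4.2).

### B.4. The simple exclusion process

Let $S=\{0,1\}$. Let all rates equal one, except that the tracer exchanges with a particle at rate $\kappa\in[0,1]$. Simple exclusion is the case $\kappa=0$, for which (3.3) still holds once the empty strips are omitted from (3.1).

Clearly $\gamma_0\le\gamma_\kappa$. By (2.5), $\alpha_\kappa(\rho)$ decreases to $\alpha_0(\rho)$ as $\kappa\to0$. This is the self-diffusion coefficient [12], which is positive for $d\ge2$ [20].

In $d=2$ we have $\alpha_{\min}=\kappa$ for every $\kappa>0$. By Table II, the right side of (1.1) therefore vanishes for $\kappa=0$.

In $d\ge3$, suppose that $X+e$ holds a particle and that $y$ is vacant. The blocked move of the tracer to $X+e$ is a product of three operations: exchange $X+e$ with $y$, move the tracer to the now vacant cell $X+e$, and exchange $X$ with $y$. Average the resulting bound on the squared difference of $F$ over the $N_0\sim\rho_0V$ vacancies.

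The middle operation is an allowed move. The other two are bounded by (B.2) on the torus with one cell removed. Its resistances are bounded in $d\ge3$, because a flow can be rerouted around the missing cell. Thus $\mathcal E_\kappa\le(1+C\kappa)\mathcal E_0$, with $C$ independent of $\kappa$, and

$$\gamma_\kappa/(1+C\kappa)\le\gamma_0\le\gamma_\kappa .$$

Applying (4.5) and then letting $\kappa\to0$ gives $(\chi/\pi)^2\gamma_0\to\alpha_0(\rho)$.
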